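\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\dGC}{\mathsf{dGC}}
\newcommand{\SC}{\mathsf{SC}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Holieb}{\mathcal{H}olieb}
\newcommand{\Lieb}{\mathcal{L}ieb}
\newcommand{\wh}{\circlearrowleft}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Rlim}{Rlim}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
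\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Wheeled Lie bialgebras and automorphisms of free groups]{The wheeled properad of strongly homotopy Lie bialgebras, graph complexes and automorphisms of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The universal operations on finite-dimensional strongly homotopy Lie bialgebras form the wheeled closure $\Holieb_{p,q}^\wh$. We study its complex of indecomposables as an ordinary properad. In every arity and every loop number $g\geq2$ we filter this complex, up to quasi-isomorphism, by pieces indexed by the types of free factor systems of the free group $F_g$. One extreme piece is Kontsevich's commutative graph complex, and the other computes the cohomology of $\Out(F_g)$. In particular, the universal numerical invariants of Lie bialgebras surject onto $H^{2g-3}(\Out(F_g))$. We also show that the Euler characteristic of $\Holieb_{p,q}^\wh(0,0)$ counts dessins d'enfants, so that $\Holieb_{p,q}^\wh$ has at least $(1-o(1))(g-1)!$ independent homotopy classes of derivations in loop number $g$. As an example we compute the cohomology of the indecomposables in loop number two, in terms of modular forms.
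\end{abstract}
\maketitle

\section{Introduction and outline}

\subsection{Introduction}
The properad $\Lieb_{p,q}$ governs Lie bialgebras with a cobracket of degree $1-p$ and a bracket of degree $1-q$. Drinfeld's Lie bialgebras are the case $p=q=1$. Its minimal resolution $\Holieb_{p,q}$ is spanned by directed graphs without closed paths. On a finite-dimensional space one can also take traces, and the universal operations then form the wheeled closure $\Holieb_{p,q}^\wh$, in which closed paths are allowed. For Lie algebras the wheeled closure of the minimal resolution is again a resolution. Merkulov found that this can fail once a cobracket is present \cite{M,MMS}, which raises the problem of describing the cohomology created by the wheels.

Put $k=p+q+1$. Frost \cite{F} proved that in loop numbers at least two the derivation complex satisfies
\begin{equation}\label{eq:frost}
H(Der(\Holieb_{p,q}^\wh))=H(\dGC_k^\wh)\oplus H(\dGC_k).
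\end{equation}
The second summand is the cohomology of Kontsevich's commutative graph complex $\GC_k$ \cite{W}. The complex $\dGC_k^\wh$ is spanned by directed graphs with no sources and no targets. Up to a degree shift it is $\Holieb_{p,q}^\wh(0,0)$, so \eqref{eq:frost} leads back to the same problem. In this paper we show that the wheeled closure involves a second of Kontsevich's graph complexes: the Lie graph complex, which computes the cohomology of the outer automorphism group $\Out(F_g)$ of a free group \cite{K,CoV}.

If we forget the differential, then $\Holieb_{p,q}^\wh$ is free as an \emph{ordinary} properad, on the strongly connected graphs. These graphs span its complex of indecomposables $\Q$, and there is a spectral sequence from the free properad on $H(\Q)$ to $H(\Holieb_{p,q}^\wh)$. For $g\geq2$ and a finite-dimensional representation $M$ of $\Out(F_g)$, let $\SC^g(M)$ be the complex of strongly connected directed graphs of loop number $g$, without legs, with coefficients in $M$. We grade it by the number of edges. Let $\HH=H^1(F_g;\K)$, and let $\eps=\Lambda^g\HH$ be the determinant character. Up to a degree shift and a sign representation, the part of $\Q$ of loop number $g$ with $m$ outputs and $n$ inputs is
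\begin{equation}\label{eq:legs}
\Q^g(m,n)\simeq\SC^g\big(\eps^k\otimes(\K\oplus\HH[-1])^{\otimes(m+n)}\big).
\end{equation}
So all arities are controlled by the complexes $\SC^g(M)$.

Let $\lambda=(g_1,\dots,g_s)$ be a partition, possibly empty, with $|\lambda|=g_1+\dots+g_s\leq g$. Choose a decomposition
\begin{equation*}
F_g=F_{g_1}*\dots*F_{g_s}*F_{g-|\lambda|}.
\end{equation*}
Let $P_\lambda\subset\Out(F_g)$ be the stabilizer of the free factor system $\{[F_{g_1}],\dots,[F_{g_s}]\}$, where brackets denote conjugacy classes. Let $\eps_\lambda$ be the determinant of its action on $H_1(F_g)/\bigoplus_iH_1(F_{g_i})$. For $h\geq2$ let $\C_h$ be the chain complex of marked graphs of loop number $h$, that is, the commutative graph complex before taking the quotient by $\Out(F_h)$. Let $\C_1$ be $\K$ in homological degree one. The group $P_\lambda$ acts on $\C_\lambda=\C_{g_1}\otimes\dots\otimes\C_{g_s}$. Our main result is the following.

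\begin{theorem}[Theorem 1]
Let $g\geq2$. The complex $\SC^g(M)$ is quasi-isomorphic to a complex with a finite filtration which has one graded piece $\mathsf{E}_\lambda$ for every partition $\lambda$ with $|\lambda|\leq g$, and
\begin{equation*}
H^{j+g-|\lambda|}(\mathsf{E}_\lambda)=\Ext^j_{P_\lambda}(\C_\lambda,M\otimes\eps_\lambda).
\end{equation*}
The piece $\lambda=(g)$ computes the cohomology of the commutative graph complex with coefficients in $M$. The piece $\lambda=\emptyset$ computes $H^\bullet(\Out(F_g);M\otimes\eps)$.
\end{theorem}

Both extreme pieces have a meaning in terms of Lie bialgebras. Summing over the two directions of an edge amounts to contracting indices in the Drinfeld double $\mathfrak{g}\oplus\mathfrak{g}^*$. The commutative graph complex enters by doing this on every edge. Now let $\mathsf{I}^g(M)\subset\SC^g(M)$ be the subcomplex spanned by the graphs in which this is done on all edges of at least one cycle. These are the operations that contain a trace over the double.

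\begin{theorem}[Theorem 2]
For $g\geq2$ and all $j$ there is an isomorphism
\begin{equation*}
H^{j+g}\big(\SC^g(M)/\mathsf{I}^g(M)\big)\cong H^j(\Out(F_g);M\otimes\eps).
\end{equation*}
In particular, the part of $\Lieb_{p,q}^\wh(0,0)$ of loop number $g$ surjects onto $H^{2g-3}(\Out(F_g);\eps^{p+q})$, by a map which vanishes on all graphs that are not strongly connected.
\end{theorem}

Our third result concerns the size of the first summand in \eqref{eq:frost}. A \emph{dessin} with $n$ edges is a pair of permutations generating a transitive subgroup of $\mathbb{S}_n$, taken up to simultaneous conjugation. For $k$ odd let $d_k(n)$ be the number of dessins with $n$ edges. For $k$ even let it be the number of those whose automorphisms are all even permutations.

\begin{theorem}[Theorem 3]
In loop number $g\geq2$ the Euler characteristic of $\dGC_k^\wh$ is $\pm d_k(g-1)$. Hence the part of $H(Der(\Holieb_{p,q}^\wh))$ of loop number $g$ has dimension at least $(1-o(1))(g-1)!$. The Euler characteristic of $\SC^g(M)$ is zero for every $M$.
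\end{theorem}

By a theorem of Borinsky \cite{Bo}, the Euler characteristic of $\GC_k$ is exponentially smaller than $(g-1)!$. Every dessin defines an invariant of a finite-dimensional Lie bialgebra $\mathfrak g$, obtained by pairing traces in the adjoint representation of $\mathfrak g$ with traces in the adjoint representation of $\mathfrak g^*$. Theorem 3 might suggest that these invariants form a basis of $\Lieb_{1,1}^\wh(0,0)$. They do not: by Theorem 2 and a computation of Bartholdi \cite{Ba}, they fail to span in loop number seven.

As an example we compute $H(\Q)$ in loop number two in every arity. The differential turns out to be the three-term operator of Lewis and Zagier \cite{LZ}, and the answer involves modular forms. For $g\geq3$ we do not determine the differentials between the pieces $\mathsf{E}_\lambda$, so Theorem 1 does not give the individual Betti numbers.

Several ingredients come from earlier work. The filtration is that of Varchenko and Gelfand \cite{VG}, applied to the hyperplane arrangement of Greene and Zaslavsky \cite{GZ}. The passage from legs to coefficients follows Turchin and Willwacher \cite{TW}. Section \ref{sec:limits} is a form of the Verdier duality for graph complexes studied by Lazarev and Voronov \cite{LV}. Subgraphs and free factor systems are used in a closely related way to describe the boundary of Outer space in \cite{BSV,BG}. A different relation between Lie and commutative graph homology is studied by Ward \cite{Wa}, and modular forms were found in hairy Lie graph homology by Conant, Kassabov and Vogtmann \cite{CKV}.

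\subsection{Outline}
In section \ref{sec:wheeled} we define graph complexes with coefficients and the complex of indecomposables, and prove \eqref{eq:legs}.

In section \ref{sec:limits} we rewrite graph complexes as derived limits over the category of graphs.

In section \ref{sec:filtration} we filter $\SC^g(M)$ over the polynomial degree in the directions of the edges.

In section \ref{sec:factors} we identify the graded pieces and prove Theorems 1 and 2.

In section \ref{sec:euler} we prove Theorem 3.

In section \ref{sec:example} we work out loop number two.

\subsection{Notation}
Vector spaces are over a field $\K$ of characteristic zero, and $V[i]^j=V^{i+j}$. For a finite set $S$ we write $\det S$ for the line $\Lambda^{|S|}\K^S$, placed in degree $|S|$. Graphs are finite and connected, and may have tadpoles and multiple edges. Subgraphs may be disconnected or empty. We write $V(\Gamma)$ for the set of vertices, $E(\Gamma)$ for the set of edges other than legs, and $b_1(\Gamma)$ for the loop number. A \emph{forest} is a set of edges containing no cycle, and a \emph{bridge} is an edge lying on no cycle. A directed graph is \emph{strongly connected} if there is a directed path from every vertex to every other vertex.

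\section{The wheeled closure as an ordinary properad}\label{sec:wheeled}

\subsection{Graph complexes with coefficients}
For $g\geq2$ let $\bG_g$ be the category of graphs of loop number $g$, without legs, whose vertices are at least trivalent. Its morphisms are the \emph{collapses}, that is, contractions of forests followed by isomorphisms.

\begin{definition}
A \emph{coefficient system} is a contravariant functor $\cG$ from $\bG_g$ to finite-dimensional vector spaces. Its graph complex is
\begin{equation}\label{eq:GC}
\GC^g(\cG)=\bigoplus_{[\Gamma]}\big(\det E(\Gamma)\otimes\cG(\Gamma)\big)^{\Aut(\Gamma)},\qquad (dc)(\Gamma)=\sum_e e\wedge\pi_e^*c(\Gamma/e).
\end{equation}
Here $e$ runs over the edges which are not tadpoles, and $\pi_e:\Gamma\to\Gamma/e$ is the contraction. If $\cG$ takes values in complexes we take the total complex.
\end{definition}

The functor $\GC^g$ is exact. Filtering over the number of edges shows that it preserves quasi-isomorphisms.

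A \emph{marking} of $\Gamma$ is an isomorphism $\pi_1(\Gamma)\cong F_g$, up to conjugation. Isomorphism classes of marked graphs form a poset $\mathbf{K}_g$, whose arrows are the collapses compatible with the markings. Its nerve is the spine of Outer space \cite{CuV}, and $\bG_g$ is equivalent to the transport category of the action of $\Out(F_g)$ on $\mathbf{K}_g$. A representation $M$ of $\Out(F_g)$ therefore gives a coefficient system. All collapses act on it by isomorphisms, so we may also view it as a covariant functor. Up to a shift, $\GC^g(\eps^k)$ is the part of loop number $g$ of $\GC_k$, in the version with tadpoles.

The chain complex of marked graphs is $\C_g=\bigoplus_{\Gamma\in\mathbf{K}_g}(\det E(\Gamma))^*$, with the differential that contracts edges. It consists of projective $\K[\Out(F_g)]$-modules, since the stabilizers are finite. Hence
\begin{equation}\label{eq:ExtGC}
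\Ext^\bullet_{\Out(F_g)}(\C_g,M)=H^\bullet(\GC^g(M)).
\end{equation}

\begin{definition}
Let $\cF(\Gamma)$ be the space of $\K$-valued functions on the set of strongly connected ways of directing the edges of $\Gamma$. A tadpole has two directions. Contraction preserves strong connectedness, so $\cF$ is a coefficient system under pullback of functions. We put $\SC^g(M)=\GC^g(\cF\otimes M)$.
\end{definition}

\subsection{The complex of indecomposables}
The space $\Holieb_{p,q}^\wh(m,n)$ is spanned by directed graphs with $m$ labelled outgoing legs and $n$ labelled incoming legs, in which every vertex is at least trivalent and has an input and an output. The differential splits vertices and preserves the loop number. We ignore the two graphs without vertices.

A vertex with $a$ outputs and $b$ inputs spans $\K[-k]\otimes\K[p]^{\otimes a}\otimes\K[q]^{\otimes b}$. So a graph spans the coinvariants of its automorphism group in
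\begin{equation}\label{eq:signs}
\K[-k]^{\otimes V(\Gamma)}\otimes\K[k-1]^{\otimes E(\Gamma)}\otimes\K[p]^{\otimes m}\otimes\K[q]^{\otimes n}.
\end{equation}
The exact sequence $0\to\K\to\K^{V(\Gamma)}\to\K^{E(\Gamma)}\to H^1(\Gamma)\to0$ identifies the product of the first two factors with $\det E(\Gamma)\otimes\eps^k[k(g-1)]$. After identifying coinvariants with invariants, the differential takes the form \eqref{eq:GC}. This is the usual dictionary between sign conventions, see \cite{CoV,MW,F}. From now on we drop the shift and the last two factors of \eqref{eq:signs}, and grade by the number of edges.

Splitting a vertex never makes a graph strongly connected if it was not so before. Hence the strongly connected graphs, including the corollas, span a quotient complex $\Q(m,n)=\bigoplus_g\Q^g(m,n)$. In particular $\Q^g(0,0)=\SC^g(\eps^k)$ is a quotient of $\dGC_k^\wh$. We allow operations of a properad to have no inputs or no outputs.

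\begin{proposition}
As a graded ordinary properad, $\Holieb_{p,q}^\wh$ is free on $\Q$. There is a spectral sequence converging to $H(\Holieb_{p,q}^\wh)$ whose first page is the free properad on $H(\Q)$.
\end{proposition}

\begin{proof}
A directed graph is obtained in exactly one way by gluing strongly connected graphs along a graph without closed paths, the pieces being its strongly connected components. This proves the first statement. The differential cannot decrease the number of these components, and the associated graded of the resulting filtration is the free dg properad on the complex $\Q$. Its cohomology is free on $H(\Q)$ by the theorems of K\"unneth and Maschke. The spectral sequence converges because the complex is finite-dimensional for fixed $m$, $n$ and $g$.
\end{proof}

\subsection{Removing the legs}

\begin{proposition}\label{prop:legs}
Let $N=m+n$. For $g\geq2$ there is an $\mathbb{S}_m\times\mathbb{S}_n$-equivariant quasi-isomorphism
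\begin{equation*}
\Q^g(m,n)\to\SC^g\big(\eps^k\otimes(\K\oplus\HH[-1])^{\otimes N}\big).
\end{equation*}
For $g=1$ and $N\geq1$ we have $H^{j+1}(\Q^1(m,n))=H^j((S^1)^N/S^1)$.
\end{proposition}

\begin{proof}
Erase the legs of a strongly connected graph of loop number $g\geq1$. No vertex becomes univalent, and each bivalent vertex has one input and one output. For $g\geq2$, erasing the bivalent vertices gives a strongly connected direction of an object $\Gamma$ of $\bG_g$. The positions of the legs define a cell of $\Gamma^N$, for the subdivision of the product cell structure which records the order of the points on each edge. The dimension of the cell is the number of erased vertices. Contracting an edge of the original graph either passes to a face of the cell, or contracts an edge of $\Gamma$ with no points in its interior. Therefore
\begin{equation*}
\Q^g(m,n)=\GC^g\big(\cF\otimes\eps^k\otimes C^\bullet(\Gamma^N)\big),
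\end{equation*}
where $C^\bullet$ denotes cellular cochains.

Subdivision gives a natural quasi-isomorphism $C^\bullet(\Gamma^N)\to C^\bullet(\Gamma)^{\otimes N}$. Define $C^\bullet(\Gamma)\to\K\oplus\HH[-1]$ by the projection in degree one and by
\begin{equation*}
\phi\mapsto\frac{1}{2g-2}\sum_{v\in V(\Gamma)}(\mathrm{val}(v)-2)\phi(v)
\end{equation*}
in degree zero. This is a quasi-isomorphism. It is natural because $\mathrm{val}(v)-2$ is additive under contraction. The first statement follows.

For $g=1$ the graphs are directed cycles with legs. They index the cells of $(S^1)^N/S^1$, a cycle with $j+1$ edges giving a cell of dimension $j$.
\end{proof}

\section{Graph complexes as derived limits}\label{sec:limits}

\subsection{Derived limits}
Let $\Phi$ be a covariant functor from a small category $\mathbf{C}$ to complexes, uniformly bounded below. We write $\Rlim_{\mathbf{C}}\Phi$ for the total complex of the cosimplicial complex $\prod_{c_0\to\dots\to c_n}\Phi(c_n)$. It is exact in $\Phi$ and preserves quasi-isomorphisms. We use three standard facts, see for instance \cite[Chapter XI]{BK}.
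\begin{enumerate}
\item[(L1)] Let $u:\mathbf{C}'\to\mathbf{C}$ be a functor such that every connected component of every comma category $c\downarrow u$ has an initial object. Then the right Kan extension $u_*$ is exact, and $\Rlim_{\mathbf{C}}u_*\Phi\simeq\Rlim_{\mathbf{C}'}\Phi$.
\item[(L2)] If all comma categories $u\downarrow c$ are contractible, then $\Rlim_{\mathbf{C}}\Phi\to\Rlim_{\mathbf{C}'}u^*\Phi$ is a quasi-isomorphism, and $u$ is a homotopy equivalence on nerves.
\item[(L3)] If $\mathbf{C}$ is the transport category of a group $P$ acting on a poset $\mathbf{U}$, then $\Rlim_{\mathbf{C}}\Phi$ computes the hypercohomology of $P$ with coefficients in $\Rlim_{\mathbf{U}}\Phi$.
\end{enumerate}

\subsection{The local complex of a coefficient system}

\begin{definition}
For a coefficient system $\cG$ put
\begin{equation*}
D\cG(\Gamma)=\bigoplus_{T\subset E(\Gamma)\text{ a forest}}\det(E(\Gamma)\setminus T)\otimes\cG(\Gamma/T).
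\end{equation*}
The differential removes an edge from $T$, as in \eqref{eq:GC}. A collapse $\Gamma\to\Gamma/T_0$ acts by the projection onto the summands with $T\supset T_0$. This makes $D\cG$ a covariant functor on $\bG_g$.

For any graph $\gamma$, possibly disconnected or with bivalent vertices, we write $D(\gamma)=\bigoplus_T\det(E(\gamma)\setminus T)$ for the same complex with constant coefficients.
\end{definition}

For a representation $M$ we have $D(\cG\otimes M)=D\cG\otimes M$.

\begin{lemma}\label{lem:duality}
There is a quasi-isomorphism $\GC^g(\cG)\to\Rlim_{\bG_g}D\cG$, natural in $\cG$.
\end{lemma}

\begin{proof}
The group $\Aut(\Delta)$ acts freely on $\Hom(\Gamma,\Delta)$, and its orbits are the forests $T$ with $\Gamma/T\cong\Delta$. So, as a graded functor, $D\cG$ is the sum over $[\Delta]$ of the right Kan extensions of the $\Aut(\Delta)$-modules $\det E(\Delta)\otimes\cG(\Delta)$. By (L1), the derived limit of such a summand is the cohomology of the finite group $\Aut(\Delta)$ with these coefficients. Thus the higher limits vanish and $\lim D\cG=\GC^g(\cG)$. The differentials agree by definition.
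\end{proof}

\section{Filtration over the polynomial degree}\label{sec:filtration}

\subsection{Functions on chambers}
Let $(f_e)_{e\in X}$ be a finite family of linear forms on a real vector space $W$. For $S\subset X$ let $\cF(S)$ be the space of locally constant $\K$-valued functions on the set where all $f_e$ with $e\in S$ are non-zero. If one of these forms is identically zero, then $\cF(S)=0$. For $S\subset S'$ there is a restriction map $\cF(S)\to\cF(S')$.

Put $x_e=\sign f_e$ and $x_I=\prod_{e\in I}x_e$. Let $\cF_r(S)$ be the span of the $x_I$ with $I\subset S$ and $|I|\leq r$, and put $\gr_r(S)=\cF_r(S)/\cF_{r-1}(S)$.

The \emph{rank} of a subset of $X$ is the dimension of the span of its forms. A \emph{flat} is a subset which is maximal among those of the same rank. Order $X$. A \emph{broken circuit} is a minimal dependent set with its least element removed.

\begin{theorem}[Varchenko--Gelfand \cite{VG}]
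Suppose that no $f_e$ with $e\in S$ is zero. The monomials $x_I$, where $I\subset S$ contains no broken circuit of $S$, form a basis of $\cF(S)$. Those with $|I|\leq r$ form a basis of $\cF_r(S)$.
\end{theorem}

Such sets $I$ are independent, so $\cF_r(S)=\cF(S)$ if $r$ is at least the rank of $S$. Sorting them by the flat which they span gives
\begin{equation}\label{eq:flats}
\gr_r(S)=\bigoplus_{Y\subset X\text{ a flat of rank }r}\gr_r(S\cap Y).
\end{equation}
For $e\notin S$ with $f_e\neq0$ there is also an exact sequence, natural in $S$,
\begin{equation}\label{eq:delres}
0\to\gr_r(S)\to\gr_r(S\cup e)\to\gr'_{r-1}(S)\to0.
\end{equation}
Here the prime refers to the restrictions of the forms to $\ker f_e$, and the last map is induced by half the jump of a function across $\ker f_e$. If $S$ contains a multiple of $f_e$, then the first map is an isomorphism and the last term is zero. Otherwise put $e$ last in the order. The basis monomials without $x_e$ are then the basis of the first term, and the jump sends those containing $x_e$ to the basis of the last term.

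\begin{lemma}\label{lem:local}
Suppose that $\dim W=r$ and that the forms $f_e$, $e\in X$, span $W^*$. Consider the complex
\begin{equation*}
\mathsf{A}(X)=\bigoplus_{S\subset X}\det S\otimes\gr_r(S),
\end{equation*}
whose differential adds an element to $S$. Its cohomology is one-dimensional and lies in degree $r$. Given an orientation of $W$, it is spanned by
\begin{equation*}
z=\sum_{B=\{e_1,\dots,e_r\}}\sign\det(f_{e_1},\dots,f_{e_r})\;e_1\wedge\dots\wedge e_r\otimes x_B,
\end{equation*}
where $B$ runs over the subsets of $X$ whose forms are a basis of $W^*$.
\end{lemma}

\begin{proof}
If $r=0$, all forms vanish and only $S=\emptyset$ contributes. If $r>0$, choose $e$ with $f_e\neq0$. Up to a shift, $\mathsf{A}(X)$ is the cone of the map which adds $e$ to the sets $S\not\ni e$. By \eqref{eq:delres} this map is injective, and its cokernel is the complex $\mathsf{A}'(X\setminus e)$ for the space $\ker f_e$. Hence $H^i(\mathsf{A}(X))=H^{i-1}(\mathsf{A}'(X\setminus e))$, and the first statement follows by induction.

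The complex vanishes in degrees below $r$, and $z\neq0$. So it remains to check that $dz=0$. Let $S$ have $r+1$ elements and rank $r$, with no zero form. By Cramer's rule there is a non-trivial relation $\sum_{e\in S}c_ef_e=0$ such that the component of $dz$ at $S$ is $\sum_e\eta_ex_{S\setminus e}$, where $\eta_e=\sign c_e$. Let $C$ be the support of the relation. The signs $\eta_ex_e$ with $e\in C$ are never all equal, so
\begin{equation*}
\prod_{e\in C}(x_e+\eta_e)=0=\prod_{e\in C}(x_e-\eta_e).
\end{equation*}
Subtracting these equations and multiplying by $x_{S\setminus C}$ shows that $\sum_e\eta_ex_{S\setminus e}\in\cF_{r-1}(S)$.
\end{proof}

The element $z$ does not change when a form $f_e$ is replaced by $-f_e$, and it changes sign with the orientation of $W$. It is preserved by the projection $\mathsf{A}(X)\to\mathsf{A}(X')$ for every spanning subset $X'\subset X$.

\subsection{The filtration of $\cF$}
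Let $\Gamma\in\bG_g$ and $E=E(\Gamma)$. After choosing reference directions, every edge $e$ gives a linear form $f_e$ on $H_1(\Gamma;\R)$, the coefficient of $e$ in a $1$-cycle. A direction of $\Gamma$ is strongly connected exactly when every edge lies on a directed cycle, that is, when some $1$-cycle is positive on all edges \cite{GZ}. Thus $\cF(\Gamma)=\cF(E)$.

A set $T$ is a forest exactly when the forms in $E\setminus T$ span, and then $\cF(\Gamma/T)=\cF(E\setminus T)$. We obtain a filtration by coefficient systems
\begin{equation*}
\cF_0\subset\cF_1\subset\dots\subset\cF_g=\cF.
\end{equation*}
The flats of rank $r$ are the sets $E\setminus E(\gamma)$, where $\gamma$ is a union of cycles with $b_1(\gamma)=g-r$. The forms in this flat span the dual of $H_1(\Gamma;\R)/H_1(\gamma;\R)$. We write $\eps_\gamma$ for the orientation line of this quotient.

The space $\cF_{g-1}(\Gamma)$ is the sum of the images of the $\cF(S)$ with $S$ of rank less than $g$. These are the sets $S$ whose complement contains a cycle. So $\cF_{g-1}(\Gamma)$ is spanned by the functions that do not depend on the directions of the edges of some cycle. In other words, the subcomplex of Theorem 2 is
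\begin{equation}\label{eq:ideal}
\mathsf{I}^g(M)=\GC^g(\cF_{g-1}\otimes M).
\end{equation}

\begin{definition}
The \emph{type} of a subgraph is the list of loop numbers of its components. For a partition $\lambda$ with $|\lambda|\leq g$ put
\begin{equation*}
\mathcal{E}_\lambda(\Gamma)=\bigoplus_\gamma\eps_\gamma\otimes D(\gamma),
\end{equation*}
where $\gamma\subset\Gamma$ runs over the unions of cycles of type $\lambda$. A collapse $\pi$ acts on the summand $\gamma$ by the projection $D(\gamma)\to D(\pi(\gamma))$ if $\gamma\to\pi(\gamma)$ is a homotopy equivalence, and by zero otherwise.
\end{definition}

\begin{proposition}\label{prop:graded}
The functor $D(\cF_r/\cF_{r-1})$ has a finite filtration whose associated graded is quasi-isomorphic to $\bigoplus_{|\lambda|=g-r}\mathcal{E}_\lambda[-r]$.
\end{proposition}

\begin{proof}
Its value on $\Gamma$ is $\bigoplus_S\det S\otimes\gr_r(S)$, where $S\subset E$ runs over the spanning sets. Decompose it by \eqref{eq:flats}. The summand of a flat $Y=E\setminus E(\gamma)$ vanishes unless $S\cap Y$ has rank $r$. In that case $S$ spans if and only if $E(\gamma)\setminus S$ is a forest. Hence there is an isomorphism of complexes
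\begin{equation}\label{eq:tensor}
D(\cF_r/\cF_{r-1})(\Gamma)=\bigoplus_\gamma\mathsf{A}(E\setminus E(\gamma))\otimes D(\gamma),
\end{equation}
where $\gamma$ runs over the unions of cycles with $b_1(\gamma)=g-r$.

Let $\pi$ be the contraction of a forest $T_0$. It kills the summand $\gamma$ unless $Y\setminus T_0$ still has rank $r$, that is, unless $b_1(\pi(\gamma))=b_1(\gamma)$. In that case it maps this summand to the summand $\pi(\gamma)$. The graph $\pi(\gamma)$ is obtained from $\gamma$ by contracting a forest and then identifying some vertices. So it has at most as many components as $\gamma$. Given that the loop numbers agree, the numbers of components agree exactly when no vertices are identified, that is, when $\gamma\to\pi(\gamma)$ is a homotopy equivalence.

It follows that the summands with at most $s$ components form a subfunctor. The associated graded of this filtration splits over the types $\lambda$. By Lemma \ref{lem:local} and the remarks after it, the elements $z$ give a natural quasi-isomorphism from $\mathcal{E}_\lambda[-r]$ to the summand of type $\lambda$.
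\end{proof}

\section{Cohomology of the graded pieces}\label{sec:factors}

\subsection{Graphs with a distinguished subgraph}
A subgraph is a \emph{core} if all its vertices have valence at least two within it. Unlike a union of cycles, a core may have bridges.

\begin{definition}
Let $\bG_\lambda$ be the category of pairs $(\Gamma,\gamma)$, where $\Gamma\in\bG_g$ and $\gamma\subset\Gamma$ is a core of type $\lambda$. A morphism $(\Gamma,\gamma)\to(\Gamma',\gamma')$ is a collapse which restricts to a homotopy equivalence $\gamma\to\gamma'$. Let $\Phi_\lambda$ be the functor $(\Gamma,\gamma)\mapsto\eps_\gamma\otimes D(\gamma)\otimes M$.
\end{definition}

\begin{lemma}\label{lem:kan}
$\Rlim_{\bG_g}(\mathcal{E}_\lambda\otimes M)\simeq\Rlim_{\bG_\lambda}\Phi_\lambda$.
\end{lemma}

\begin{proof}
Let $u:\bG_\lambda\to\bG_g$ be the forgetful functor. Given a collapse $\pi:\Gamma\to\Gamma'$ and a core $\gamma'\subset\Gamma'$, exactly one core $\gamma\subset\Gamma$ is mapped to $\gamma'$ by a homotopy equivalence. It is obtained from $\pi^{-1}(\gamma')$ by repeatedly removing univalent vertices. So the components of $\Gamma\downarrow u$ have the pairs $(\Gamma,\gamma)$ as initial objects, and
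\begin{equation*}
u_*\Phi_\lambda(\Gamma)=\bigoplus_{\gamma\text{ a core of type }\lambda}\eps_\gamma\otimes D(\gamma)\otimes M.
\end{equation*}
The summands where $\gamma$ has no bridge form the subfunctor $\mathcal{E}_\lambda\otimes M$. If $e$ is a bridge of $\gamma$, then $T\cup e$ is a forest whenever $T$ is. In that case $D(\gamma)$ is the cone of an isomorphism, hence acyclic. So $\mathcal{E}_\lambda\otimes M\to u_*\Phi_\lambda$ is a quasi-isomorphism, and we conclude by (L1).
\end{proof}

\subsection{Free factor systems}
Let $\mathbf{U}\subset\mathbf{K}_g$ be the poset of marked graphs with a core $\gamma$ whose components $\gamma_1,\dots,\gamma_s$ represent the conjugacy classes $[F_{g_1}],\dots,[F_{g_s}]$. This core is unique, since $\gamma_i$ is the image of the minimal $F_{g_i}$-invariant subtree of the universal cover. The group $\Out(F_g)$ is transitive on the free factor systems of type $\lambda$. Hence $\bG_\lambda$ is equivalent to the transport category of $P_\lambda$ acting on $\mathbf{U}$, and $\eps_\gamma$ becomes the character $\eps_\lambda$.

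Let $\mathbf{K}_1$ be the poset whose only element is the graph with one vertex and one tadpole. Erasing the bivalent vertices of the $\gamma_i$ (all but one, if $g_i=1$) defines a map of posets
\begin{equation*}
\rho:\mathbf{U}\to\mathbf{K}_\lambda:=\mathbf{K}_{g_1}\times\dots\times\mathbf{K}_{g_s}.
\end{equation*}
A non-trivial free factor is its own normalizer, so $P_\lambda$ acts on $\mathbf{K}_\lambda$ through outer automorphisms and permutations of the factors. The map $\rho$ is equivariant.

\begin{lemma}\label{lem:contractible}
For every $y=(y_1,\dots,y_s)\in\mathbf{K}_\lambda$ the comma category $\rho\downarrow y$ is contractible.
\end{lemma}

\begin{proof}
For $\lambda=(g)$ the map $\rho$ is the identity, so assume that $\lambda\neq(g)$. Let $\rho(\Gamma)\to y$ be a collapse. Contract all edges of $\gamma$ which lie on the contracted edges of $\rho(\Gamma)$. This gives a collapse from $\Gamma$ into the fibre $\mathbf{U}_y=\rho^{-1}(y)$, through which every other such collapse factors. So the inclusion of $\mathbf{U}_y$ in $\rho\downarrow y$ has an adjoint, and it suffices to show that $\mathbf{U}_y$ is contractible.

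Let $\mathbf{L}$ be the poset of minimal simplicial $F_g$-trees with trivial edge stabilizers, whose non-trivial vertex stabilizers are the conjugates of the $F_{g_i}$, and whose other vertices are at least trivalent. Its arrows are the equivariant collapses. Its nerve is the spine of a relative Outer space, which is contractible by \cite{GL}, or by \cite{CuV} if $\lambda=\emptyset$. Contracting each component of the preimage of $\gamma$ in the universal cover of $\Gamma$ defines a map $\sigma:\mathbf{U}_y\to\mathbf{L}$. A collapse of $\sigma(\Gamma)$ lifts to $\Gamma$ by contracting the same edges, and this lift is again universal. So each comma category $\sigma\downarrow t$ is homotopy equivalent to the fibre $\sigma^{-1}(t)$. By (L2) it suffices to show that these fibres are contractible.

Let $\tilde y_i$ be the universal cover of $y_i$, and let $n_i$ be the number of $F_{g_i}$-orbits of half-edges at the vertex of $t$ fixed by $F_{g_i}$. An element of $\sigma^{-1}(t)$ is obtained by replacing this vertex equivariantly by $\tilde y_i$, for every $i$. The orbits are free, so this amounts to choosing $n_i$ attaching points in $\tilde y_i$, up to equivariant homeomorphisms of $\tilde y_i$.

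If $g_i\geq2$, such a choice records the cell of $\tilde y_i$ containing each point, and the order of the images of the points on each edge of $y_i$. These choices are the cells of a polyhedral subdivision of $\tilde y_i^{\,n_i}$. If $g_i=1$, they are the cells cut out in $\R^{n_i}/\R$ by the hyperplanes $t_a-t_b\in\Z$. In both cases collapses correspond to passing to faces. So $\sigma^{-1}(t)$ is the face poset of a regular cell structure on a product of trees and Euclidean spaces, and is contractible.
\end{proof}

\begin{proposition}\label{prop:piece}
$H^\bullet(\Rlim_{\bG_\lambda}\Phi_\lambda)=\Ext^\bullet_{P_\lambda}(\C_\lambda,M\otimes\eps_\lambda)$.
\end{proposition}

\begin{proof}
The complex $D(\gamma)$ is the compactly supported cellular cochain complex of the space of functions $\ell:E(\gamma)\to\R_{\geq0}$ whose zero set is a forest. Adding the values of $\ell$ along each edge of $\rho(\Gamma)$ gives a proper cellular map onto the corresponding space for $\rho(\Gamma)$, viewed as a disjoint union of graphs. The fibres are products of simplices. Hence there is a quasi-isomorphism $D(\rho(\Gamma))\to D(\gamma)$, natural in $\Gamma\in\mathbf{U}$.

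Put $M'=M\otimes\eps_\lambda$. We obtain $P_\lambda$-equivariant quasi-isomorphisms
\begin{equation*}
\Hom(\C_\lambda,M')\to\Rlim_{\mathbf{K}_\lambda}(D\otimes M')\to\Rlim_{\mathbf{U}}(\rho^*D\otimes M')\to\Rlim_{\mathbf{U}}\Phi_\lambda.
\end{equation*}
The first comes from the proof of Lemma \ref{lem:duality}, applied to the poset $\mathbf{K}_\lambda$ with a product in place of the sum over $[\Delta]$. The second comes from (L2) and Lemma \ref{lem:contractible}. Now apply (L3).
\end{proof}

\subsection{Proofs of Theorems 1 and 2}

\begin{proof}[Proof of Theorem 1]
By Lemma \ref{lem:duality}, $\SC^g(M)$ is quasi-isomorphic to $\Rlim_{\bG_g}(D\cF\otimes M)$. Filter $D\cF$ by the $D\cF_r$ and refine this filtration by Proposition \ref{prop:graded}. Since $\Rlim$ is exact, we obtain a finite filtration with graded pieces
\begin{equation*}
\mathsf{E}_\lambda\simeq\Rlim_{\bG_g}(\mathcal{E}_\lambda\otimes M)[\,|\lambda|-g\,].
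\end{equation*}
Their cohomology is given by Lemma \ref{lem:kan} and Proposition \ref{prop:piece}. For $\lambda=(g)$ the character $\eps_\lambda$ is trivial, and we use \eqref{eq:ExtGC}. For $\lambda=\emptyset$ we have $P_\lambda=\Out(F_g)$, $\C_\lambda=\K$ and $\eps_\lambda=\eps$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
By \eqref{eq:ideal} the quotient complex is $\GC^g((\cF_g/\cF_{g-1})\otimes M)$. Only $\lambda=\emptyset$ contributes to it, which gives the isomorphism.

Take $M=\eps^k$, so that $M\otimes\eps=\eps^{p+q}$. In loop number $g$ there are surjections of complexes
\begin{equation*}
\Holieb_{p,q}^\wh(0,0)\to\SC^g(\eps^k)\to\SC^g(\eps^k)/\mathsf{I}^g(\eps^k).
\end{equation*}
All three vanish above degree $3g-3$, so the maps are surjective on $H^{3g-3}$. For the first complex this group is spanned by the trivalent graphs, modulo the differentials of the graphs with one four-valent vertex. These differentials are the defining relations of $\Lieb_{p,q}$, so the group is the part of $\Lieb_{p,q}^\wh(0,0)$ of loop number $g$.
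\end{proof}

\section{The Euler characteristic of $\dGC_k^\wh$}\label{sec:euler}

\subsection{Removing mixed vertices}
Consider a graph of $\dGC_k^\wh$. Call a vertex a \emph{merge} if it has one output, a \emph{split} if it has one input, and \emph{mixed} otherwise. Call an edge \emph{special} if it goes from a merge to a split. The next argument uses the part of the differential which also underlies the Koszulness of $\Lieb_{p,q}$ \cite{MaVo}. Here we use it only to count dimensions.

\begin{lemma}\label{lem:mixed}
In $\dGC_k^\wh$ in any fixed loop number, and in $\SC^g(M)$, the graded subspace spanned by the graphs with a mixed vertex or a special edge has Euler characteristic zero.
\end{lemma}

\begin{proof}
Special edges are pairwise disjoint and are not tadpoles. Contracting one gives a mixed vertex. Conversely, a mixed vertex can be expanded to a special edge in exactly one way. Neither operation affects the other special edges or strong connectedness.

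Group the graphs by the directed graph $\bar\Gamma$ obtained by contracting all special edges, and let $J$ be its set of mixed vertices. Up to a shift, the group of $\bar\Gamma$ spans $(\Lambda^\bullet\K^J\otimes\det E(\bar\Gamma)\otimes M)^{\Aut(\bar\Gamma)}$, where $M=\eps^k$ in the first case. If $J\neq\emptyset$, multiplication by the invariant element $\sum_{v\in J}v$ is an acyclic differential on this space.
\end{proof}

\subsection{Dessins}
For a dessin $(\alpha,\beta)$ with $n$ edges, let $\Gamma_{\alpha,\beta}$ be the trivalent graph with splits $s_1,\dots,s_n$, merges $m_1,\dots,m_n$ and edges
\begin{equation*}
s_i\to s_{\alpha(i)},\qquad s_i\to m_i,\qquad m_i\to m_{\beta(i)}.
\end{equation*}
It is connected, has loop number $n+1$, and is not strongly connected.

\begin{proof}[Proof of Theorem 3]
By Lemma \ref{lem:mixed} we need only consider graphs with no mixed vertices and no special edges. In such a graph the output of a merge goes to a merge, and the input of a split comes from a split. So each component of the subgraph induced on the merges has loop number one, and the same holds for the splits. The remaining edges go from splits to merges, and there are $|E(\Gamma)|-|V(\Gamma)|=g-1\geq1$ of them. Such a graph is not strongly connected, so $\chi(\SC^g(M))=0$.

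In $\dGC_k^\wh$ these graphs span a subcomplex, in which the differential acts inside each of the components above. Up to degree shifts, the possible merge components with given inputs form the part without outputs of the wheeled closure of the operad of strongly homotopy Lie algebras. By Merkulov's theorem \cite{M,MMS}, this wheeled closure is a resolution of the wheeled closure of the Lie operad. So the cohomology of this part has the basis $\mathrm{tr}(\mathrm{ad}_{x_1}\cdots\mathrm{ad}_{x_l})$, indexed by the cyclic orders of the inputs. The same holds for the split components. By the theorems of K\"unneth and Maschke, the cohomology of the subcomplex has as a basis those graphs $\Gamma_{\alpha,\beta}$ which are non-zero.

An automorphism $\tau\in\mathbb{S}_{g-1}$ of the dessin acts on the vertices by two copies of $\tau$, and on the edges by three copies. By \eqref{eq:signs} it acts on the graph by $1$ if $k$ is odd, and by the sign of $\tau$ if $k$ is even. All these graphs have $3g-3$ edges, so the Euler characteristic is $\pm d_k(g-1)$.

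By Dixon's theorem \cite{D}, a proportion $1-o(1)$ of the pairs in $\mathbb{S}_n\times\mathbb{S}_n$ generate a group containing the alternating group. For $n\geq4$ such pairs are transitive and have no non-trivial automorphisms. Hence $d_k(n)\geq(1-o(1))\,n!$, and the bound on derivations follows from \eqref{eq:frost}.
\end{proof}

\begin{corollary}
The graphs $\Gamma_{\alpha,\beta}$ do not span $\Lieb_{1,1}^\wh(0,0)$ in loop number seven.
\end{corollary}

\begin{proof}
They lie in the kernel of the surjection of Theorem 2, and $H^{11}(\Out(F_7);\K)=\K$ by \cite{Ba}.
\end{proof}

Let $\dGC_k^{s+t}$ and $\dGC_k^{st}$ be the subcomplexes of $\dGC_k$ spanned by the graphs with a source or a target, and with a source and a target, respectively.

\begin{corollary}
In loop number $g$, both $H(\dGC_k^{s+t})$ and $H(\dGC_k^{st})$ have dimension at least $(1-o(1))(g-1)!$.
\end{corollary}

\begin{proof}
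Let $\dGC_k^s$ and $\dGC_k^t$ be spanned by the graphs with a source and with a target, respectively. There are exact sequences
\begin{equation*}
0\to\dGC_k^{s+t}\to\dGC_k\to\dGC_k^\wh\to0,\qquad 0\to\dGC_k^{st}\to\dGC_k^s\oplus\dGC_k^t\to\dGC_k^{s+t}\to0.
\end{equation*}
We have $H(\dGC_k)=H(\GC_k)$ by \cite{W}, and $H(\dGC_k^s)=H(\dGC_k^t)=H(\GC_{k-1})$ by \cite{Z}. By \cite{Bo} these have Euler characteristic $O((g/2\pi e)^g)$, which is $o((g-1)!)$. Now apply Theorem 3.
\end{proof}

\section{Explicit example: loop number two}\label{sec:example}

\subsection{The three-term operator}
We have $\Out(F_2)=GL_2(\Z)$, and every tensor power of $\HH$ is a direct sum of representations $M=S^a\HH\otimes\eps^b$. By Proposition \ref{prop:legs}, these representations determine $H(\Q^2(m,n))$ for all $m$ and $n$.

There are two strongly connected directed graphs of loop number two. One has a single vertex with two tadpoles. The other is the theta graph with two edges in one direction and one in the other. Each has an automorphism group of order two. A $1$-cycle has coefficients $(x,y)$ on the first graph and $(x,y,x+y)$ on the second. So $\SC^2(M)$ lies in degrees two and three, and both terms are the space of homogeneous polynomials $P(x,y)$ of degree $a$ with $P(y,x)=(-1)^{b+1}P(x,y)$. Contracting the three edges of the theta graph gives
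\begin{equation}\label{eq:lewis}
(dP)(x,y)=P(x,y)-P(x+y,y)-P(x,x+y).
\end{equation}
This is the three-term operator from the theory of period functions \cite{LZ}.

\subsection{Calculating the cohomology}
Let $\mathcal{M}_w$ and $\mathcal{S}_w$ be the spaces of modular forms and of cusp forms of weight $w$ for $SL_2(\Z)$.

\begin{proposition}
For $M=S^a\HH\otimes\eps^b$, both $H^2(\SC^2(M))$ and $H^3(\SC^2(M))$ have dimension
\begin{equation*}
\begin{cases}
\dim\mathcal{M}_{a+2}&\text{if $a$ and $b$ are even,}\\
\dim\mathcal{S}_{a+2}&\text{if $a$ is even and $b$ is odd,}\\
1&\text{if $a$ is odd and $b$ is even,}\\
0&\text{if $a$ and $b$ are odd.}
\end{cases}
\end{equation*}
\end{proposition}

\begin{proof}
The two dimensions agree because the Euler characteristic is zero. For $a=0$ the complex is acyclic by \eqref{eq:lewis}, so assume that $a>0$. The filtration $\cF_r$ has three graded pieces.

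For $r=0$ we get the complex of graphs without bridges. Up to a shift, this is the compactly supported cellular cochain complex of the upper half-plane modulo $GL_2(\Z)$, for the Farey tessellation. By Poincar\'e duality its cohomology in degree three is the space of coinvariants of $M\otimes\eps$, which is zero. For $r=1$ and $r=2$, the proof of Theorem 1 gives the cohomology groups
\begin{equation*}
H^{\bullet-2}(P_{(1)};M\otimes\eps_{(1)})\qquad\text{and}\qquad H^{\bullet-2}(GL_2(\Z);M\otimes\eps),
\end{equation*}
where $P_{(1)}$ is the group of upper triangular matrices. The central element $-1$ acts on the coefficients of the piece $r$ by $(-1)^{a+r}$. So only the pieces with $r\equiv a \bmod 2$ contribute.

If $a$ is even, then $H^3(\SC^2(M))=H^1(GL_2(\Z);S^a\HH\otimes\eps^{b+1})$. By the Eichler--Shimura theorem, over $\mathbb{C}$ the space $H^1(SL_2(\Z);S^a\HH)$ is the sum of $\mathcal{S}_{a+2}$, its conjugate and an Eisenstein line. The matrix $\mathrm{diag}(-1,1)$ exchanges the first two summands and acts by $-1$ on the third. This gives the first two cases.

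If $a$ is odd, then $H^2(\SC^2(M))=(M\otimes\eps_{(1)})^{P_{(1)}}$. The invariants of the unipotent subgroup are spanned by $y^a$, where $y$ is the linear form vanishing on the invariant line. The group $P_{(1)}$ acts on this vector by $\eps_{(1)}^{a+1}\eps^b=\eps^b$. This gives the last two cases.
\end{proof}

\begin{example}
Take ordinary Lie bialgebras, so that $k=3$, and take $a=10$ and $b=k$. The odd period polynomial of the cusp form of weight twelve is
\begin{equation*}
P=xy(x^2-y^2)^2(x^2-4y^2)(4x^2-y^2).
\end{equation*}
It is symmetric and is killed by \eqref{eq:lewis}. For all $m$ and $n$ with $m+n=10$ it therefore gives a non-zero class in $H(\Q^2(m,n))$. This class is represented by graphs with twelve edges, which have degree $-1$ in $\Holieb_{1,1}^\wh$.
\end{example}

\end{document}
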